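\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\w}{\mathcal{W}_{\mathcal{A}}}
\newcommand{\capacity}{\mathrm{cap}_{p,w}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cl}{\overline}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Capacitary weights]{Capacitary weights and nonlinear Dirichlet problems with infinite measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
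We develop a weighted $L^1$ theory for the problem $-\divergence\A(x,\nabla u)=\mu$ in $\Omega$; $u=0$ on $\partial\Omega$, where the operator is of weighted $p$-Laplace type, $\Omega$ is an arbitrary bounded domain and $\mu$ is a signed measure of possibly infinite mass. A solution exists whenever $|\mu|$ integrates an explicit weight built from the capacity density of the complement. Under the capacity density condition we obtain a nonlinear form of the classical Green function criterion: $\int G^{a}\,d|\mu|<\infty$ is sufficient, and $\int G^{b}\,d\mu<\infty$ is necessary for nonnegative solutions with nonnegative data. For $2\le p<n$ we also characterize the domains in which a weight vanishing at the boundary can guarantee solvability.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Fix $1<p<\infty$ and a bounded domain $\Omega\subset\R^n$, $n\ge2$. This paper concerns the problem
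\begin{equation}\label{eq:P}
\begin{cases}
-\divergence\A(x,\nabla u)=\mu & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega.
\end{cases}
\end{equation}
The operator is modeled on the $p$-Laplacian with a $p$-admissible weight $w$ (see Sect.~\ref{sec:prelim}), and $\mu$ is a signed Radon measure on $\Omega$ whose total variation may be infinite. For finite measures, see \cite{BBG,DMOP,Mik}.

For the Laplacian and $\mu\ge0$, solvability is equivalent to the integrability of the Green function with respect to $\mu$. In a smooth domain this reads $\int_\Omega\delta\,d\mu<\infty$, where $\delta$ is the distance to the boundary. The criterion rests on duality, which is not available for $p\ne2$. The nonlinear existence problem for infinite measures was raised by Bidaut-V\'eron \cite[Problem 2]{BV}.

Hara \cite{H1,H2} solved \eqref{eq:P} for nonnegative measures satisfying an $L^p$-$L^q$ trace inequality with $q<p$. More generally, he treated measures $\sigma\ge0$ that do not charge sets of capacity zero and satisfy
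\begin{equation}\label{eq:relaxed}
\sigma(K)\le C_0\bigl(\capacity(K,\Omega)^{q/p}+1\bigr)\quad\text{for all compact }K\subset\Omega,
\end{equation}
where $0<q<p$ \cite[Proposition 5.4]{H2}. Under a capacity density condition, he later extended Ancona's strong barriers \cite{An} and treated data of Morrey type \cite{H3,H4}. These hypotheses restrict the concentration of the measure. For instance, when $w=1$ and $p\le n$, they exclude an infinite sum of unit point masses, however fast the points approach the boundary. For $p\le n$ and $p\ne2$, we know of no earlier sufficient condition of the classical form $\int h\,d|\mu|<\infty$ with $h$ vanishing on $\partial\Omega$, even in a ball.

We prove such a condition in every domain. For $x\in\R^n$ and $r>0$, define the capacity density of the complement by
\[
\gamma(x,r):=\frac{1}{w(B(x,r))}\inf\int_{\R^n}\bigl(|f|^p+r^p|\nabla f|^p\bigr)\,dw,
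\]
where the infimum is over $f\in C_c^\infty(\R^n)$ with $f\ge1$ on $\cl{B(x,r)}\setminus\Omega$. Put
\[
s:=\max\Bigl\{1,\frac1{p-1}\Bigr\},\qquad
\kappa(x):=\sup_{r>0}\frac{\gamma(x,r)^s}{r}\quad(x\in\Omega).
\]
We fix $x_0\in\Omega$, and set $R:=\operatorname{diam}\Omega$ and $B_*:=B(x_0,20R)$. By the \emph{data} we mean $n$, $p$, the admissibility constants of $w$ and the structure constants of $\A$.

\begin{theorem}\label{thm:main}
There are positive constants $a$ and $C$, depending only on the data, with the following property. Let $g>0$ be locally Lipschitz in $\Omega$ with $|\nabla\log g|\le a\kappa$ a.e., and let $\mu$ be a signed Radon measure with
\[
M:=\int_\Omega g^{p-1}\,d|\mu|<\infty.
\]
Then there exist a solution $u$ to $-\divergence\A(x,\nabla u)=\mu$ in $\Omega$ and a function $U\ge0$ on $B_*$, with $U\ge g|u|$ a.e.\ in $\Omega$, such that for all $l>0$,
\begin{equation}\label{eq:BC}
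\min\{U,l\}\in H_0^{1,p}(B_*;w),\qquad (1-U/l)_+\,gu\in H_0^{1,p}(\Omega;w),
\end{equation}
and
\begin{equation}\label{eq:main}
\int_{B_*}|\nabla\min\{U,l\}|^p\,dw+\int_\Omega\bigl|\nabla\bigl((1-U/l)_+\,gu\bigr)\bigr|^p\,dw\le ClM.
\end{equation}
If $\mu\ge0$, then $u$ is nonnegative and $\A$-superharmonic. If moreover $\mu$ does not charge sets of capacity zero, then $u$ is the minimal solution $\w\mu$.
\end{theorem}

The solution is a limit of weak solutions with zero boundary values in subdomains. Since the capacity of $\{U>l\}$ is at most $CMl^{1-p}$, \eqref{eq:BC} says that $gu$ has zero Sobolev boundary values after a set of arbitrarily small capacity is cut off. For $g=1$, \eqref{eq:main} corresponds to the basic truncation estimate for finite measures. By Lemma \ref{lem:wiener} below, the theorem applies whenever
\begin{equation}\label{eq:explicit}
\int_\Omega\exp\Bigl(-c\int_0^R\gamma(y,r)^s\,\frac{dr}{r}\Bigr)\,d|\mu|(y)<\infty,
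\end{equation}
where $c>0$ depends only on the data. For linear equations, a condition of this type can be obtained by combining the Green representation with Maz'ya's boundary estimate \cite{Ma1}.

The weight can also be inserted into Hara's condition.

\begin{theorem}\label{thm:trace}
Let $0<q<p$. There is $a_q>0$, depending only on $q$ and the data, with the following property. Let $g>0$ be locally Lipschitz in $\Omega$ with $|\nabla\log g|\le a_q\kappa$ a.e., and let $\sigma\in\M_0^+(\Omega)$. If $g^{p-1}\sigma$ satisfies \eqref{eq:relaxed}, then \eqref{eq:P} with $\mu=\sigma$ has a minimal nonnegative $\A$-superharmonic solution.
\end{theorem}

Next, suppose that the capacity density condition holds:
\begin{equation}\label{eq:CDC}
\gamma(\xi,r)\ge\gamma_0>0\quad\text{for all }\xi\in\partial\Omega,\ 0<r\le2R.
\end{equation}
For $w=1$, this covers Lipschitz domains, simply connected plane domains, and all domains if $p>n$. Let $k_\Omega$ be the quasihyperbolic distance, that is, the length distance with density $1/\delta$. Put $B_x:=B(x,\delta(x)/8)$ and $G:=\w(\mathbf 1_{B_{x_0}}w)$. The function $G$ plays the role of a truncated Green function.

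\begin{theorem}\label{thm:green}
Assume \eqref{eq:CDC}. There are constants $0<a_0<b_0$, depending only on $\gamma_0$ and the data, such that the following hold.
\begin{enumerate}
\item If $\int_\Omega G^{a_0}\,d|\mu|<\infty$ or $\int_\Omega\delta^{a_0}\,d|\mu|<\infty$, then \eqref{eq:P} has a solution as in Theorem \ref{thm:main}.
\item If $\sigma\ge0$ is the Riesz measure of a nonnegative $\A$-superharmonic function in $\Omega$, then $\int_\Omega G^{b_0}\,d\sigma<\infty$.
\item Let $w=1$, $p<n$ and $\sigma\in\M_0^+(\Omega)$. Then
\[
C^{-1}P_{b_0}\sigma\le\w\sigma\le CP_{a_0}\sigma\quad\text{in }\Omega,
\]
where $C$ depends only on $\gamma_0$ and the data, and
\[
P_c\sigma(x):=\W^{\delta(x)/4}\sigma(x)+\Bigl(\delta(x)^{p-n}\int_\Omega e^{-ck_\Omega(x,y)}\,d\sigma(y)\Bigr)^{\frac1{p-1}}.
\]
\end{enumerate}
\end{theorem}

Here $\W^r$ is the truncated Wolff potential. Two different exponents are unavoidable: if $p\ne2$, no single weight characterizes solvability, even for radial measures in a ball (Remark \ref{rem:radial}).

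Our last result shows that the power $s$ in \eqref{eq:explicit} cannot be lowered when $2\le p<n$.

\begin{theorem}\label{thm:wiener}
Let $w=1$ and $2\le p<n$. The following are equivalent.
\begin{enumerate}
\item There is a positive continuous function $h$ on $\Omega$, tending to zero at $\partial\Omega$, such that every $\sigma\in\M^+(\Omega)$ with $\int_\Omega h\,d\sigma<\infty$ is the Riesz measure of a nonnegative $\A$-superharmonic function.
\item $\int_0^R\gamma(\xi,r)\,\frac{dr}{r}=\infty$ for every $\xi\in\partial\Omega$.
\end{enumerate}
For $1<p<2$, \textup{(1)} implies \textup{(2)}, and \textup{(1)} holds if $\int_0^R\gamma(\xi,r)^{1/(p-1)}\frac{dr}{r}=\infty$ for every $\xi\in\partial\Omega$.
\end{theorem}

For $p>2$, condition (2) is strictly stronger than Wiener regularity (Remark \ref{rem:example}). The corresponding series was used by Liu, Ma, Qing and Zhong \cite{LMQZ} to describe $p$-superharmonic functions near interior singularities. We do not determine the best values of $a_0$ and $b_0$, we do not close the gap for $p<2$ in Theorem \ref{thm:wiener}, and we do not discuss uniqueness.

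The proof replaces duality by an obstacle problem. We take for $U$ the least supersolution above $g|u|$ in the large ball $B_*$, ignoring $\partial\Omega$, and test the equations for $u$ and $U$ with powers of $g|u|/U$. The difference of the two identities has a positive term. By a Hardy-type inequality weighted by $U$, this term absorbs all errors caused by $\nabla g$. The use of exponential weights goes back to Agmon \cite{Ag}, and testing with quotients is in the spirit of Picone's identity \cite{AH}.

\subsection*{Organization of the paper}
Sect.~\ref{sec:prelim} collects known facts. Sect.~\ref{sec:density} studies the Wiener integral as a function of the point. The Hardy-type inequality is proved in Sect.~\ref{sec:hardy}. In Sect.~\ref{sec:existence} we derive the a priori estimate and prove Theorems \ref{thm:main} and \ref{thm:trace}. Sect.~\ref{sec:app} contains the proofs of Theorems \ref{thm:green} and \ref{thm:wiener}.

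\subsection*{Notation}
\begin{itemize}
\item $dw:=w\,dx$, $\fint_B:=w(B)^{-1}\int_B$ and $\delta(x):=\operatorname{dist}(x,\R^n\setminus\Omega)$.
\item $T_l(t):=\max\{-l,\min\{t,l\}\}$ and $r_j:=2^{1-j}R$ for $j\in\mathbb Z$.
\item $\M^+(\Omega)$ is the set of nonnegative Radon measures on $\Omega$, and $\M_0^+(\Omega)$ consists of those that vanish on sets of $(p,w)$-capacity zero.
\end{itemize}
Functions in $H_0^{1,p}$ are extended by zero, and quasicontinuous representatives are used in integrals against measures. The constants $c$ and $C$ depend only on the data and on parameters indicated in the statement. Constants $c'$ and $C'$ may also depend on $\Omega$ and other fixed objects, but never on the index of an approximating sequence.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weights and operators}
The weight $w$ is $p$-admissible, that is, doubling and supporting a $(1,p)$-Poincar\'e inequality. We use the spaces $H^{1,p}$, $H_0^{1,p}$ and the capacity $\capacity$ of \cite{HKM}. The following facts can be found in \cite[Chapters 1, 2 and 20]{HKM} and \cite{HK}. The Sobolev inequality holds with an exponent $\chi p$, where $\chi>1$. Bounded sets of $H^{1,p}_{\loc}$ are precompact in $L^p_{\loc}(w)$. If $B$ has radius $r$ and $f\in H^{1,p}(B;w)$ vanishes on a subset of measure at least $\theta w(B)$, then
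\begin{equation}\label{eq:poincare}
\int_B|f|^p\,dw\le C_\theta\, r^p\int_B|\nabla f|^p\,dw.
\end{equation}
The quantity $\gamma(x,r)$ is comparable to the usual ratio
\[
\capacity\bigl(\cl{B(x,r)}\setminus\Omega,B(x,2r)\bigr)\big/\capacity\bigl(\cl{B(x,r)},B(x,2r)\bigr).
\]

The map $\A(x,z)$ is measurable in $x$ and continuous in $z$. With constants $0<\alpha\le1\le\beta$, it satisfies
\begin{gather*}
\A(x,z)\cdot z\ge\alpha w(x)|z|^p,\qquad |\A(x,z)|\le\beta w(x)|z|^{p-1},\\
(\A(x,z)-\A(x,z'))\cdot(z-z')>0\quad(z\ne z'),\qquad \A(x,tz)=t|t|^{p-2}\A(x,z).
\end{gather*}
We extend $\A$ by $w|z|^{p-2}z$ outside $\Omega$. A \emph{solution} to $-\divergence\A(x,\nabla u)=\mu$ is an a.e.\ finite function $u$ such that $T_l(u)\in H^{1,p}_{\loc}(\Omega;w)$ for all $l$, $|\nabla u|^{p-1}\in L^1_{\loc}(w)$, and the equation holds in distributions. Here $\nabla u:=\lim_{l\to\infty}\nabla T_l(u)$.

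\subsection{Supersolutions}
Let $v$ be a positive weak supersolution. The weak Harnack and Caccioppoli inequalities \cite[Chapter 3]{HKM} state that
\begin{gather}
\Bigl(\fint_Bv^t\,dw\Bigr)^{1/t}\le C_t\essinf_Bv,\qquad 0<t<\chi(p-1),\label{eq:harnack}\\
\int|\zeta|^p|\nabla v|^pv^{-1-\epsilon}\,dw\le C_\epsilon\int v^{p-1-\epsilon}|\nabla\zeta|^p\,dw,\qquad\epsilon>0,\label{eq:cacc}
\end{gather}
provided that $2B$ and the support of $\zeta\in C_c^\infty$ lie in the domain of $v$.

\begin{lemma}\label{lem:super}
Let $U$ be a positive weak supersolution in $B_*$, and put $m(B):=\essinf_BU$. If $B$ has radius $r$ and $4B\subset B_*$, then
\begin{equation}\label{eq:averages}
\fint_BU^{p-1}\,dw\le Cm(B)^{p-1},\quad
r^{p-1}\fint_B|\nabla U|^{p-1}\,dw\le C\bigl(m(B)-m(4B)\bigr)^{p-1}.
\end{equation}
Moreover,
\begin{equation}\label{eq:log}
\int|\zeta|^p|\nabla\log U|^p\,dw\le C\int|\nabla\zeta|^p\,dw,\qquad\zeta\in H_0^{1,p}(B_*;w).
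\end{equation}
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:harnack}, and \eqref{eq:log} is \eqref{eq:cacc} with $\epsilon=p-1$. For the remaining one, let $v=U-m(4B)+\epsilon'$ with $\epsilon'>0$, and fix $0<\epsilon<\min\{\chi-1,p-1\}$. By H\"older's inequality, \eqref{eq:cacc} and \eqref{eq:harnack} on $2B$,
\[
\fint_B|\nabla v|^{p-1}\,dw\le\Bigl(\fint_B\frac{|\nabla v|^p}{v^{1+\epsilon}}\,dw\Bigr)^{\frac{p-1}p}\Bigl(\fint_Bv^{(1+\epsilon)(p-1)}\,dw\Bigr)^{\frac1p}\le\frac{C}{r^{p-1}}\bigl(\essinf_Bv\bigr)^{p-1}.
\]
Let $\epsilon'\to0$.
\end{proof}

If $u\ge0$ is $\A$-superharmonic in $B(x,2r)$ with Riesz measure $\sigma$, then by \cite{KM,Mik},
\begin{equation}\label{eq:wolff}
C^{-1}\W^r\sigma(x)\le u(x)\le C\Bigl(\inf_{B(x,r)}u+\W^{2r}\sigma(x)\Bigr),
\end{equation}
where $\W^r\sigma(x):=\int_0^r\bigl(t^p\sigma(B(x,t))/w(B(x,t))\bigr)^{1/(p-1)}\frac{dt}t$.

\subsection{Minimal solutions}\label{sec:minimal}
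We recall \cite[Sect.~3]{H2}. For $\sigma\in\M_0^+(\Omega)$, let $\w\sigma$ be the supremum of the bounded (lsc-regularized) solutions in $H_0^{1,p}(\Omega;w)$ whose data are compactly supported measures $0\le\nu\le\sigma$. Every nonnegative $\A$-superharmonic function with Riesz measure at least $\sigma$ majorizes $\w\sigma$. If $\w\sigma\not\equiv\infty$, it is $\A$-superharmonic with Riesz measure $\sigma$.

There are increasing compact sets $F_k\subset\Omega$, exhausting $\sigma$-almost all of $\Omega$, such that $\sigma_k=\mathbf 1_{F_k}\sigma$ has a bounded solution in $H_0^{1,p}(\Omega;w)$. Choose an exhaustion by open sets $\Omega_k\Subset\Omega$ with $F_k\subset\Omega_k$, and let $u_k\in H_0^{1,p}(\Omega_k;w)$ be the solution with datum $\sigma_k$. We call $\{u_k\}$ the \emph{monotone approximation}. By comparison, each $u_k$ is bounded and $u_k\le u_{k+1}\le\w\sigma$. If $\lim u_k\not\equiv\infty$, the limit is $\A$-superharmonic with Riesz measure $\sigma$ by \cite[Theorem 3.1]{TW}. Hence $u_k\uparrow\w\sigma$.

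\section{The Wiener integral}\label{sec:density}

We have $0\le\gamma\le C$, and $\gamma(x,r)=0$ for $r<\delta(x)$. Thus $\kappa\le C/\delta$. Directly from the definition,
\begin{equation}\label{eq:mono}
w(B(y,t))\,\gamma(y,t)\le w(B(x,t'))\,\gamma(x,t')\quad\text{if }t'\ge t+|x-y|.
\end{equation}
In particular, $\gamma(y,t)\le C\gamma(x,t')$ if also $t'\le8t$. Further, $\gamma(x,r)\ge w(B(x,r)\setminus\Omega)/w(B(x,r))$, so $\gamma(x,r_0)\ge c$ for $x\in\Omega$. Therefore, for each $x\in\Omega$ there is an index $j(x)\ge0$ such that
\begin{equation}\label{eq:scale}
\gamma(x,r_{j(x)})^s/r_{j(x)}\le\kappa(x)\le C\gamma(x,r_{j(x)})^s/r_{j(x)}.
\end{equation}
We take the least $j\ge0$ that maximizes $\gamma(x,r_j)^s/r_j$. Define
\[
\Phi(x,r):=\int_{\min\{r,16R\}}^{16R}\gamma(x,t)^s\,\frac{dt}t,\qquad\Phi(x):=\Phi(x,0).
\]

\begin{lemma}\label{lem:wiener}
If $x,y\in\R^n$ and $|x-y|\le2r$, then
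\begin{equation}\label{eq:shift}
|\Phi(x,r)-\Phi(y,r)|\le C.
\end{equation}
There is a locally Lipschitz function $\widetilde\Phi$ on $\Omega$ with $\Phi\le\widetilde\Phi\le\Phi+C$ and $|\nabla\widetilde\Phi|\le C\kappa$ a.e.
\end{lemma}

\begin{proof}
We may assume that $r\le16R$. Put $d=|x-y|$, $V(t)=w(B(y,t))$ and $\theta(t)=V(t+2d)/V(t)$. For $t\ge r$ we have $1\le\theta(t)\le C$, and \eqref{eq:mono} gives
\[
\gamma(y,t)^s\le\gamma(x,t+d)^s\theta(t)^s\le\gamma(x,t+d)^s+C\log\theta(t).
\]
Since $\frac1t-\frac1{t+d}\le d/t^2$, the integral of $\gamma(x,t+d)^s/t$ over $(r,16R)$ is at most $\Phi(x,r)+C$. By doubling,
\[
\int_T^{2T}\log\theta(t)\,dt=\int_0^{2d}\log\frac{V(2T+t)}{V(T+t)}\,dt\le Cd.
\]
Summing over $T=2^ir$, $i\ge0$, we get $\int_r^\infty\log\theta(t)\frac{dt}t\le C$. This proves \eqref{eq:shift}.

Set $\widetilde\Phi(x):=\sup_{y\in\R^n}\Phi(y,|x-y|)$. The choice $y=x$ and \eqref{eq:shift} give $\Phi\le\widetilde\Phi\le\Phi+C$. Fix $x_1\in\Omega$, and let $x\in B(x_1,\delta(x_1)/4)$ and $t=|x-y|$. If $\gamma(y,t)\ne0$, then $2t\ge\delta(x)\ge\frac34\delta(x_1)$. Hence $|x_1-y|\le2t$ and
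\[
\gamma(y,t)^s/t\le C\gamma(x_1,3t)^s/t\le C\kappa(x_1).
\]
Thus all the functions $x\mapsto\Phi(y,|x-y|)$ are $C\kappa(x_1)$-Lipschitz on this ball, and so is their supremum.
\end{proof}

In particular, \eqref{eq:explicit} corresponds to the choice $g=e^{-c\widetilde\Phi/(p-1)}$ in Theorem \ref{thm:main}.

\section{A Hardy-type inequality}\label{sec:hardy}

Put $\bar p:=\max\{p,2\}$ and $\varphi(t,b):=t^{\bar p}(t+b)^{p-\bar p}$ for $t,b\ge0$, with $\varphi(0,0)=0$. This function is homogeneous of degree $p$ and increasing in $t$. It satisfies
\begin{equation}\label{eq:phi}
\varphi(t+t',b)\le C\bigl(\varphi(t,b)+t'^p\bigr),\qquad t^p\le2\varphi(t,b)\quad\text{if }t\ge b.
\end{equation}
In this section, $U$ is a bounded positive weak supersolution in $B_*$, and $f\in H^{1,p}(\Omega;w)$ is bounded, nonnegative and compactly supported in $\Omega$. We write
\[
e[f]:=\varphi\bigl(|\nabla f|,f|\nabla\log U|\bigr),\qquad
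\Lambda:=U^{p-1}\kappa^p+|\nabla U|^{p-1}\kappa.
\]
Note that $e[f]=|\nabla f|^p$ if $p\ge2$.

\begin{proposition}\label{prop:hardy}
We have $\displaystyle\int_\Omega f^p\Lambda\,dw\le C\int_\Omega e[f]\,U^{p-1}\,dw$.
\end{proposition}

For constant $U$ and under \eqref{eq:CDC}, this is the Hardy inequality of Ancona \cite{An}, Lewis \cite{Le} and Wannebo \cite{Wa}. Hardy inequalities with capacitary weights on general open sets are studied in \cite{H5}. What we need is the term $|\nabla U|^{p-1}\kappa$, and uniformity in $U$. We combine a local inequality of Maz'ya type (cf.\ \cite{Ma2}) with Wannebo's summation argument (cf.\ \cite[Sect.~5]{KLT}). Let $f_B$ denote a median of $f$ on $B$ with respect to $w$.

\begin{lemma}\label{lem:local}
Let $B=B(x,r)$, where $x\in\Omega$ and $r\le2R$. Then
\[
\gamma(x,r)f_B^p+\bigl|f_B^{p/\bar p}-f_{B/2}^{p/\bar p}\bigr|^{\bar p}\le Cr^p\fint_{2B}e[f]\,dw.
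\]
\end{lemma}

\begin{proof}
Let $0\le l_1<l_2$, and let $\tau$ be one of the functions
\[
\tau_+=\min\Bigl\{1,\frac{(f-l_1)_+}{l_2-l_1}\Bigr\},\qquad
\tau_-=\min\Bigl\{1,\frac{(l_2-f)_+}{l_2-l_1}\Bigr\}.
\]
Assume that $\tau=0$ on at least half of $B$. Put $\Psi=\tau^{\bar p/p}$, $\eta(z)=(1-|z-x|/2r)_+$ and $L=l_2^{\bar p-p}(l_2-l_1)^{-\bar p}$. We claim that
\begin{equation}\label{eq:claim}
\int\eta\,\bigl(\Psi^p+r^p|\nabla\Psi|^p\bigr)\,dw\le Cr^pL\int_{2B}e[f]\,dw.
\end{equation}
Integrating \eqref{eq:poincare} over the balls $B(x,t)$, $r<t<2r$, we obtain
\begin{equation}\label{eq:tent}
\int\eta\Psi^p\,dw\le Cr^p\int\eta|\nabla\Psi|^p\,dw.
\end{equation}
This proves \eqref{eq:claim} if $p\ge2$.

Let $p<2$ and $S=|\nabla\log U|$. On $\{l_1<f<l_2\}$ we have $|\nabla\Psi|^p\le C\tau^{2-p}|\nabla f|^p(l_2-l_1)^{-p}$, and elsewhere $\nabla\Psi=0$ a.e. Where $|\nabla f|\ge fS$, it follows that $|\nabla\Psi|^p\le CLe[f]$. At the other points of this set, $|\nabla f|^p\le Ce[f]^{p/2}(l_2S)^{p(2-p)/2}$. Since $\tau^2=\Psi^p$, there we have
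\[
\eta|\nabla\Psi|^p\le C\bigl(Le[f]\bigr)^{\frac p2}\bigl(\eta^{\frac2{2-p}}\Psi^pS^p\bigr)^{\frac{2-p}2}.
\]
Hence, for every $\epsilon>0$,
\[
\int\eta|\nabla\Psi|^p\,dw\le C_\epsilon L\int_{2B}e[f]\,dw+\epsilon\int\eta^{\frac2{2-p}}\Psi^pS^p\,dw.
\]
Apply \eqref{eq:log} with $\zeta=\eta^{2/(p(2-p))}\Psi$. Since $\frac2{2-p}-p\ge1$, \eqref{eq:tent} shows that the last integral is at most $C\int\eta|\nabla\Psi|^p\,dw$. Taking $\epsilon$ small proves \eqref{eq:claim}.

If $f_B>0$, choose $l_1=0$, $l_2=f_B$ and $\tau=\tau_-$. Then $L=f_B^{-p}$, and $\min\{1,(8\eta-2)_+\}\Psi$ equals $1$ near $\cl B\setminus\Omega$. After approximation, this function is admissible for $\gamma(x,r)$, and \eqref{eq:claim} bounds the first term.

For the second term, let $l_1<l_2$ be the numbers $f_B$ and $f_{B/2}$. Take $\tau_+$ if $f_B=l_1$, and $\tau_-$ otherwise. Then $\Psi=1$ on at least half of $B/2$, so \eqref{eq:claim} gives $L^{-1}\le Cr^p\fint_{2B}e[f]\,dw$. Finally, $(l_2^{p/\bar p}-l_1^{p/\bar p})^{\bar p}\le L^{-1}$.
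\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hardy}]
Let $x\in\Omega$ be a Lebesgue point of $f$, and let $j=j(x)$. The medians on $B(x,r_i)$ tend to $f(x)$. Telescoping their $(p/\bar p)$-th powers for $i\ge j$, and using H\"older's inequality and Lemma \ref{lem:local}, we get
\[
f(x)^p\le C\sum_{i\ge0}c_i(x)\,r_i^p\fint_{B(x,2r_i)}e[f]\,dw.
\]
Here $c_i(x)=0$ for $i<j$, $c_j(x)=\gamma(x,r_j)^{-1}$, and $c_i(x)=2^{(i-j)/2}$ for $i>j$. Let $0<\theta<1$ be small. By Fubini's theorem and doubling,
\begin{equation}\label{eq:fubini}
\int_\Omega f^p\Lambda e^{\theta\Phi}\,dw\le C\int_\Omega e[f](z)\sum_{i\ge0}K_i(z)\,dw(z),
\end{equation}
where
\[
K_i(z):=\frac{r_i^p}{w(B(z,2r_i))}\int_{B(z,2r_i)\cap\Omega}c_i\,\Lambda\,e^{\theta\Phi}\,dw.
\]

Fix a Lebesgue point $z\in\Omega$ of $U$, and put
\begin{gather*}
\gamma_i=\gamma(z,4r_i),\qquad\Gamma_i=\sum_{j=0}^i2^{-(i-j)/2}\gamma_j^s,\qquad\Phi_i=\Phi(z,r_i),\\
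m_i=\essinf_{B(z,2r_i)}U\le U(z),\qquad d_i=m_i-m_{i-2}.
\end{gather*}
Let $x\in B(z,2r_i)\cap\Omega$ with $j=j(x)\le i$. Then $\gamma(x,r_j)\le C\gamma_j$, and \eqref{eq:scale} gives $r_i\kappa(x)\le C2^{j-i}\gamma(x,r_j)^s\le C$. Since $sp-1\ge s\ge1$,
\[
c_i(x)(r_i\kappa(x))^p\le C\Gamma_i,\qquad c_i(x)\,r_i\kappa(x)\le C(\gamma_i^{s-1}+\Gamma_i),
\]
where $\gamma_i^{s-1}=1$ if $s=1$. Also $\int_0^{r_j}\gamma(x,t)^s\frac{dt}t\le r_j\kappa(x)\le C$. Hence \eqref{eq:shift} yields $\Phi(x)\le\Phi_j+C\le\Phi_i+C$. From \eqref{eq:averages} and $0\le d_i\le m_i$ we obtain
\[
K_i(z)\le Ce^{\theta\Phi_i}\bigl(m_i^{p-1}\Gamma_i+d_i^{p-1}\gamma_i^{s-1}\bigr).
\]
Next,
\[
d_i^{p-1}\gamma_i^{s-1}\le d_im_i^{p-2}+m_i^{p-1}\gamma_i^s.
\]
This is clear for $p\ge2$. For $p<2$ it is Young's inequality, because $(s-1)/(2-p)=s$. Moreover, $d_im_i^{p-2}\le C(m_i^{p-1}-m_{i-2}^{p-1})$, and these differences telescope. Consequently,
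\[
\sum_iK_i(z)\le CU(z)^{p-1}\Bigl(e^{\theta\Phi(z)}+\sum_ie^{\theta\Phi_i}\Gamma_i\Bigr).
\]
We have $\Phi_i\le\Phi_j+C(i-j)$ for $i\ge j$, and $\gamma_j^s\le C\int_{4r_j}^{8r_j}\gamma(z,t)^s\frac{dt}t$. Thus, for small $\theta$,
\[
\sum_ie^{\theta\Phi_i}\Gamma_i\le C\sum_je^{\theta\Phi_j}\gamma_j^s
\le C\int_0^{16R}e^{\theta\Phi(z,t)}\gamma(z,t)^s\,\frac{dt}t\le\frac C\theta e^{\theta\Phi(z)}.
\]
Now \eqref{eq:fubini} becomes
\[
\int_\Omega f^p\Lambda e^{\theta\Phi}\,dw\le\frac C\theta\int_\Omega e[f]\,U^{p-1}e^{\theta\Phi}\,dw,
\]
with $C$ independent of $\theta$. Apply this to $fe^{-\theta\widetilde\Phi/p}$ in place of $f$. By Lemma \ref{lem:wiener} and \eqref{eq:phi},
\[
\int_\Omega f^p\Lambda\,dw\le\frac C\theta\int_\Omega e[f]\,U^{p-1}\,dw+C\theta^{p-1}\int_\Omega f^pU^{p-1}\kappa^p\,dw.
\]
The last integral is finite, since $f$ has compact support in $\Omega$. It is absorbed when $\theta$ is small.
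\end{proof}

\section{A priori estimate and existence}\label{sec:existence}

We have not assumed any quantitative monotonicity of $\A$. The following familiar device (cf.\ \cite{IS}) supplies it for one given function.

\begin{lemma}\label{lem:aux}
Let $u\in H^{1,p}(B_*;w)$. There is a map $\B$ on $B_*\times\R^n$ satisfying the same conditions as $\A$, with constants depending only on the data, such that $\B(x,\nabla u)=\A(x,\nabla u)$ a.e.\ and
\begin{equation}\label{eq:strong}
(\B(x,z)-\B(x,z'))\cdot(z-z')\ge c\,w(x)\,\varphi(|z-z'|,|z'|).
\end{equation}
\end{lemma}

\begin{proof}
Where $\xi=\nabla u(x)$ vanishes, put $\B(x,z)=w|z|^{p-2}z$. Elsewhere, let $\xi'=\A(x,\xi)/(w|\xi|^{p-2})$. Then $\xi'\cdot\xi\ge\alpha|\xi|^2$ and $|\xi'|\le\beta|\xi|$. The symmetric matrix
\[
Q=\frac{\xi'\otimes\xi'}{\xi'\cdot\xi}+I-\frac{\xi\otimes\xi}{|\xi|^2}
\]
has eigenvalues between $c$ and $C$, and $Q\xi=\xi'$. Set
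\[
\B(x,z)=w\,\Bigl(\frac{|\xi|^2}{\xi'\cdot\xi}\,Qz\cdot z\Bigr)^{\frac{p-2}2}Qz.
\]
Then $\B(x,\xi)=\A(x,\xi)$. The usual monotonicity inequality for $|z|^{p-2}z$, applied to $Q^{1/2}z$ and $Q^{1/2}z'$, gives \eqref{eq:strong}.
\end{proof}

\begin{proposition}\label{prop:key}
Let $t\ge1$. There are positive constants $a(t)$ and $C$, depending only on $t$ and the data, with the following property. Let $\Omega'\Subset\Omega$ be open, and let $\mu$ be a signed measure on $\Omega'$ such that $|\mu|$ is finite and belongs to $\M_0^+(\Omega')$. Let $u\in H_0^{1,p}(\Omega';w)\setminus\{0\}$ be a bounded weak solution with datum $\mu$ in $\Omega'$. Let $g>0$ be locally Lipschitz in $\Omega$ with $|\nabla\log g|\le a(t)\kappa$.

Then there is a bounded positive $\B$-supersolution $U\in H_0^{1,p}(B_*;w)$, with $\B$ as in Lemma \ref{lem:aux}, such that $U\ge g|u|$ and
\begin{equation}\label{eq:key}
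\sup_{l>0}\frac1l\int_{B_*}|\nabla T_l(U)|^p\,dw+\int_\Omega e[F]\,U^{p-1}\,dw\le C\int\rho^tg^{p-1}\,d|\mu|.
\end{equation}
Here $\rho:=g|u|/U$ and $F:=\rho^{(t+p-1)/p}$.
\end{proposition}

\begin{proof}
We omit the variable $x$ in $\B$. Let $\psi=g|u|$, and let $U\in H_0^{1,p}(B_*;w)$ solve the obstacle problem
\begin{equation}\label{eq:obstacle}
U\ge\psi,\qquad\int\B(\nabla U)\cdot\nabla(v-U)\,dx\ge0\quad\text{for all }v\in H_0^{1,p}(B_*;w),\ v\ge\psi.
\end{equation}
By \cite[Chapter 3]{HKM}, $U$ exists and is a bounded supersolution. By \eqref{eq:harnack}, it is bounded away from zero on $\Omega$. Thus $\rho\in H_0^{1,p}(\Omega';w)$ and $0\le\rho\le1$. Put
\[
X=g\nabla|u|,\qquad Z=\rho\nabla U,\qquad\ell=\nabla\log g,
\]
so that
\begin{equation}\label{eq:rho}
U\nabla\rho=X-Z+\rho U\ell.
\end{equation}

First, we use the obstacle problem. For $l>0$, let $\zeta=\rho^{t+p-1}-T_l(U)/l$. On $\Omega$ we have
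\[
\zeta\ge-(t+p-1)(1-\rho)\ge-C'(U-\psi).
\]
Outside $\Omega$ we have $\zeta\ge-U/l=-(U-\psi)/l$. Hence $U+\epsilon\zeta$ is admissible in \eqref{eq:obstacle} for small $\epsilon>0$. By homogeneity,
\begin{equation}\label{eq:J}
\begin{split}
J&:=t\int\rho^{t-1}\B(Z)\cdot\nabla\rho\,dx=\frac t{t+p-1}\int\B(\nabla U)\cdot\nabla\rho^{t+p-1}\,dx\\
&\ge\frac cl\int|\nabla T_l(U)|^p\,dw.
\end{split}
\end{equation}

Next, we test the equation for $u$ with $g^{p-1}\rho^t\sgn u$. This function belongs to $H_0^{1,p}(\Omega';w)$, since it equals $g^{p-1}|gu/U|^{t-1}gu/U$. We obtain
\[
\int\B(X)\cdot\bigl(t\rho^{t-1}\nabla\rho+(p-1)\rho^t\ell\bigr)\,dx\le N:=\int\rho^tg^{p-1}\,d|\mu|.
\]
Subtracting and adding $J$, and using \eqref{eq:rho}, we rewrite this as
\begin{equation}\label{eq:identity}
\begin{split}
J&+t\int\frac{\rho^{t-1}}U\bigl(\B(X)-\B(Z)\bigr)\cdot(X-Z)\,dx\\
&+\int\rho^t\bigl((t+p-1)\B(X)-t\B(Z)\bigr)\cdot\ell\,dx\le N.
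\end{split}
\end{equation}
Consider the finite quantities
\[
D=\int_\Omega\frac{\rho^{t-1}}U\varphi(|X-Z|,|Z|)\,dw,\qquad H=\int_\Omega F^p\Lambda\,dw,\qquad I=\int_\Omega e[F]\,U^{p-1}\,dw,
\]
and write $a=a(t)\le1$. By \eqref{eq:strong}, the second term in \eqref{eq:identity} is at least $cD$. The absolute value of the third is at most
\[
Ca\int_\Omega\rho^t\bigl(|X-Z|^{p-1}+|Z|^{p-1}\bigr)\kappa\,dw.
\]
We have $\rho^t|Z|^{p-1}\kappa\le F^p\Lambda$. This also handles the set where $|X-Z|\le|Z|$. On its complement, Young's inequality and \eqref{eq:phi} give
\[
\rho^t|X-Z|^{p-1}\kappa\le\frac{2\rho^{t-1}}U\varphi(|X-Z|,|Z|)+F^pU^{p-1}\kappa^p.
\]
Therefore,
\begin{equation}\label{eq:almost}
J+cD\le N+Ca(D+H).
\end{equation}
On the other hand, $e[F]U^{p-1}\le C\rho^{t-1}U^{-1}\varphi(U|\nabla\rho|,|Z|)$. So \eqref{eq:rho} and \eqref{eq:phi} yield $I\le C(D+a^pH)$. By Proposition \ref{prop:hardy}, $H\le CI$. For small $a$, it follows that $H+I\le CD$. Decreasing $a$ once more, we get $J+cD\le N$ from \eqref{eq:almost}. Together with \eqref{eq:J}, this proves \eqref{eq:key}.
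\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a=a(1)$. If $\mu\in\M_0^+(\Omega)$, let $\{u_k\}$ be the monotone approximation, with data $\mu_k$. Otherwise, take compact sets $K_k$ and open sets $\Omega_k$, both exhausting $\Omega$, with $K_k\subset\Omega_k\Subset\Omega$. Put
\[
\mu_k=\sum_Q\frac{\mu(Q\cap K_k)}{w(Q)}\mathbf 1_Q\,w\,dx,
\]
where $Q$ runs over a grid of half-open cubes of diameter less than $1/k$. We take the grid so fine that each cube meeting $K_k$ lies in $\Omega_k$, and that $\sup_Qg\le2\inf_Qg$ on it. Let $u_k\in H_0^{1,p}(\Omega_k;w)$ be the solution with datum $\mu_k$. It is bounded, since $\mu_k$ has a bounded density with respect to $w$. In both cases, $\mu_k\to\mu$ in distributions and $\int g^{p-1}\,d|\mu_k|\le CM$.

Let $U_k$ be given by Proposition \ref{prop:key} with $t=1$, or $U_k=0$ if $u_k=0$. We check \eqref{eq:main} for $u_k$ and $U_k$, omitting the index. The first integral is bounded by \eqref{eq:key}. Since $g|u|=\rho U$, \eqref{eq:phi} gives
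\[
|\nabla(gu)|^p\le C\bigl(U^pe[\rho]+|\nabla U|^p\bigr).
\]
Hence $\int_{\{U<l\}}|\nabla(gu)|^p\,dw\le ClM$ by \eqref{eq:key}. The gradient of $(1-U/l)_+gu$ is bounded by $\mathbf 1_{\{U<l\}}(|\nabla(gu)|+|\nabla U|)$, so \eqref{eq:main} holds.

The passage to the limit follows \cite{BBG}. By the Sobolev inequality,
\begin{equation}\label{eq:weaktype}
w(\{U_k>l\})\le C'l^{-\chi(p-1)}.
\end{equation}
Thus $\{u_k\}$ is bounded in $L^\theta_{\loc}(\Omega;w)$ for $\theta<\chi(p-1)$. Let $0\le\zeta\in C_c^\infty(\Omega)$ and $0<\epsilon<\chi-1$. For large $k$, testing with $\zeta^p(1-(1+|u_k|)^{-\epsilon})\sgn u_k$ gives
\[
\int\frac{\zeta^p|\nabla u_k|^p}{(1+|u_k|)^{1+\epsilon}}\,dw\le C'\int\zeta^p\,d|\mu_k|+C'\int(1+|u_k|)^{(1+\epsilon)(p-1)}|\nabla\zeta|^p\,dw\le C'.
\]
So each $\{T_l(u_k)\}$ is bounded in $H^{1,p}_{\loc}$. By H\"older's inequality, $\{\nabla u_k\}$ is bounded in $L^\theta_{\loc}(w)$ for some $\theta>p-1$. By compactness and \eqref{eq:weaktype}, along a subsequence $u_k\to u$ and $U_k\to U$ a.e., with a.e.\ finite limits. Weak compactness now gives \eqref{eq:BC} and \eqref{eq:main}.

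Test the difference of two equations with $\zeta T_\epsilon(u_k-u_m)$. For all $\epsilon>0$ and all large $k$ and $m$,
\[
\int_{\{|u_k-u_m|<\epsilon\}}\zeta\,\bigl(\A(x,\nabla u_k)-\A(x,\nabla u_m)\bigr)\cdot(\nabla u_k-\nabla u_m)\,dx\le C'\epsilon.
\]
For $L,\theta>0$, the minimum of $(\A(x,z)-\A(x,z'))\cdot(z-z')$ over $|z|,|z'|\le L$, $|z-z'|\ge\theta$ is positive for a.e.\ $x$. It follows that $\{\nabla u_k\}$ is locally Cauchy in measure, and its limit is $\nabla u$. By Vitali's theorem, $\A(x,\nabla u_k)\to\A(x,\nabla u)$ in $L^1_{\loc}$. Hence $u$ is a solution.

If $\mu\ge0$, then $u_k\ge0$, and the supersolution inequality for $\min\{u_k,l\}$ passes to the limit. Thus $u$ has an $\A$-superharmonic representative, with Riesz measure $\mu$. If $\mu\in\M_0^+(\Omega)$, then $u=\w\mu$ by Sect.~\ref{sec:minimal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
We may assume that $\sigma\neq0$. Choose $t\ge1$ such that $q_t:=tp/(t+p-1)>q$, and let $a_q=a(t)$. Apply Proposition \ref{prop:key} to a nonzero member $u_k$ of the monotone approximation. Let $B=B(x_0,2R)$ and $m=\essinf_BU$. We claim that $m\le C'$.

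We may assume that $m\ge1$. Let $I=\int_\Omega e[F]U^{p-1}\,dw$ and $\nu=g^{p-1}\sigma$. By \eqref{eq:phi} and \eqref{eq:log},
\[
\int_\Omega|\nabla F|^p\,dw\le2\int_\Omega e[F]\,dw+\int_\Omega|\nabla\log U|^p\,dw\le2I+C'.
\]
Hence \eqref{eq:relaxed} for $\nu$ gives $\nu(\{F>l\})\le C'l^{-q}(I^{q/p}+1)$ for $0<l<1$. Since $F\le1$ and $q_t>q$,
\[
\int\rho^t\,d\nu=\int F^{q_t}\,d\nu\le C'(I^{q/p}+1).
\]
As $q<p$, \eqref{eq:key} shows that $I\le C'$, and then that $\int|\nabla T_m(U)|^p\,dw\le C'm$. Thus $m^{p-1}\capacity(B,B_*)\le C'$, and the claim follows.

By \eqref{eq:harnack}, $\{gu_k\}$ is bounded in $L^{p-1}(\Omega;w)$. Therefore $\w\sigma\not\equiv\infty$.
\end{proof}

\begin{remark}
By \cite[Theorem 6.1]{H2}, every nonzero $\sigma\in\M_0^+(\Omega)$ covered by Theorem \ref{thm:main} or \ref{thm:trace} also admits a positive solution to the singular equation $-\divergence\A(x,\nabla u)=\sigma h(u)$. Here $h>0$ is any nonincreasing $C^1$ function on $(0,\infty)$.
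\end{remark}

\section{Necessary conditions}\label{sec:app}

We use the elementary bounds
\begin{equation}\label{eq:qh}
\delta(y)\ge e^{-k_\Omega(x,y)}\delta(x),\qquad|x-y|\le e^{k_\Omega(x,y)}\delta(x).
\end{equation}
Let $u\ge0$ be $\A$-superharmonic in $\Omega$. By \eqref{eq:harnack} on $3B_y$, we have $\inf_{B_{y'}}u\le C\inf_{B_y}u$ for $y'\in B_y$. Iteration along curves gives
\begin{equation}\label{eq:chain}
\inf_{B_y}u\le Ce^{Nk_\Omega(x,y)}\inf_{B_x}u,\qquad x,y\in\Omega,
\end{equation}
where $N$ depends only on the data.

\begin{lemma}\label{lem:lower}
There is $b>0$, depending only on the data, such that the Riesz measure $\sigma$ of $u$ satisfies
\[
\int_\Omega e^{-bk_\Omega(x,y)}\,d\sigma(y)\le C\,\frac{w(B_x)}{\delta(x)^p}\Bigl(\inf_{B_x}u\Bigr)^{p-1},\qquad x\in\Omega.
\]
\end{lemma}

\begin{proof}
The lower bound in \eqref{eq:wolff}, with $r=3\delta(y)/8$, gives
\[
\sigma(B_y)\le C\delta(y)^{-p}w(B_y)\Bigl(\inf_{B_y}u\Bigr)^{p-1}.
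\]
Cover $\Omega$ by balls $B_{y_i}$ such that the balls $\frac15B_{y_i}$ are disjoint. By \eqref{eq:qh}, those with $j\le k_\Omega(x,y_i)<j+1$ lie in $B(x,2e^{j+1}\delta(x))$. By doubling, the sum of their $w$-measures is at most $Ce^{Cj}w(B_x)$. Hence, by \eqref{eq:qh} and \eqref{eq:chain}, the sum of their $\sigma$-measures is at most $Ce^{Cj}\delta(x)^{-p}w(B_x)(\inf_{B_x}u)^{p-1}$. Take $b$ large and sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:green}]
In this proof, constants may depend on $\gamma_0$. By \eqref{eq:CDC} and \eqref{eq:mono}, $\kappa\ge c/\delta$. Since $|\nabla k_\Omega(x,\cdot)|\le1/\delta$, there is $a_1>0$ such that Theorem \ref{thm:main} applies to $g=e^{\pm a_1k_\Omega(x,\cdot)}$ for every $x$. Write $k(y)=k_\Omega(x_0,y)$. We first show that
\begin{equation}\label{eq:G}
c'e^{-Nk}\le G\le C'e^{-ck}\quad\text{in }\Omega.
\end{equation}
The lower bound follows from \eqref{eq:chain}. For the upper bound, note that $G$ is bounded, and is $\A$-harmonic outside $\cl{B_{x_0}}$. Theorem \ref{thm:main} with $g=e^{a_1k}$, together with \eqref{eq:weaktype}, gives $e^{a_1k}G\in L^{p-1}(\Omega;w)$. By Harnack's inequality and doubling,
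\[
e^{a_1k(y)}G(y)\le C'w(B_y)^{-1/(p-1)}\le C'\delta(y)^{-N_1}.
\]
The boundary H\"older estimate under \eqref{eq:CDC} (see \cite[Theorem 6.18]{HKM}) gives $G\le C'\delta^{\theta}$. The positive exponents $N_1$ and $\theta$ depend only on $\gamma_0$ and the data. Hence $G^{1+N_1/\theta}\le C'e^{-a_1k}$, which proves \eqref{eq:G}.

Let $g=e^{-a_1k}$ and $a_0=a_1(p-1)/\max\{1,N\}$. By \eqref{eq:G} and \eqref{eq:qh}, $g^{p-1}\le C'\min\{G,\delta\}^{a_0}$. This proves (1). Assertion (2) follows from \eqref{eq:G} and Lemma \ref{lem:lower}, if $b_0>\max\{a_0,b\}$ is large enough.

The lower bound in (3) follows from Lemma \ref{lem:lower} and \eqref{eq:wolff}. For the upper bound, take $g=e^{-a_1k_\Omega(x,\cdot)}$, and assume that $M=\int g^{p-1}\,d\sigma$ is finite. On $B_x$ we have $g\ge c$, and thus $U\ge l:=c\inf_{B_x}\w\sigma$ a.e. By \eqref{eq:main}, $l^{p-1}\capacity(B_x,B_*)\le CM$. Since $w=1$ and $p<n$, this capacity is at least $c\,\delta(x)^{n-p}$. The upper bound in \eqref{eq:wolff}, with $r=\delta(x)/8$, completes the proof.
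\end{proof}

\begin{remark}\label{rem:radial}
Consider the $p$-Laplacian in the unit ball. Let $\sigma$ have mass $m_j$ uniformly distributed on the sphere $|x|=1-2^{-j}$, $j\ge1$. Integration of the radial equation shows that $\w\sigma\not\equiv\infty$ if and only if
\[
\sum_j2^{-j}\Bigl(\sum_{i\le j}m_i\Bigr)^{1/(p-1)}<\infty.
\]
This is equivalent to $(2^{-j(p-1)}m_j)_j\in\ell^{1/(p-1)}$. Unless $p=2$, this sequence space is not a weighted $\ell^1$ space. So no condition of the form $\int h\,d\sigma<\infty$ characterizes solvability for $p\ne2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:wiener}]
Let $1<p<n$. Assume first that $\Phi(\xi)=\infty$ for all $\xi\in\partial\Omega$. By \eqref{eq:shift}, $\widetilde\Phi(y)\ge\Phi(\xi,r)-C$ whenever $y\in\Omega$ and $|y-\xi|\le r$. Hence $h=e^{-c\widetilde\Phi}$ tends to zero at $\partial\Omega$. For small $c$, Theorem \ref{thm:main} gives (1).

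It remains to show that (1) fails if $\int_0^R\gamma(\xi,r)\frac{dr}r<\infty$ for some $\xi\in\partial\Omega$. Assume that $\xi=0$, and put $\gamma_j=\gamma(0,r_j)+2^{-j}$. By \eqref{eq:mono}, $\sum_{j\ge0}\gamma_j<\infty$. Since $|B(0,r_k)\setminus\Omega|\le\gamma_k|B(0,r_k)|$, for large $k$ there is a compact set $E_k\subset\Omega\cap B(0,r_k)$ with $|E_k|\ge\frac12|B(0,r_k)|$. Let
\[
\sigma_k=|E_k|^{-1}\mathbf 1_{E_k}\,dx,\qquad u_k=\w\sigma_k\in H_0^{1,p}(\Omega).
\]
We compare $u_k$ with the solution in $H_0^{1,p}(B_*)$ having the same datum. The truncation at height $l$ of that solution has energy at most $l/\alpha$, so \eqref{eq:wolff} gives
\begin{equation}\label{eq:free}
u_k(x)\le C(|x|+r_k)^{\frac{p-n}{p-1}}.
\end{equation}

Fix a large $J$, and let $k>J+3$. Put $A_j=\{r_j/2\le|x|\le r_j\}$ for $J\le j<k$, and $A_k=\{|x|\le r_k\}$. By the definition of $\gamma$, there are Lipschitz functions $0\le\psi_j\le1$, equal to $1$ near $A_j\setminus\Omega$, with
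\[
\int\bigl(\psi_j^p+r_j^p|\nabla\psi_j|^p\bigr)\,dx\le Cr_j^n\gamma_j.
\]
We may take $\psi_j$ supported in $\{r_j/4<|x|<2r_j\}$ if $j<k$, and in $B(0,2r_k)$ if $j=k$. Then $\int\psi_j^p\,d\sigma_k\le C\gamma_j$, since this integral vanishes unless $j\ge k-1$. Testing with $u_k\psi_j^p$ and using \eqref{eq:free}, we get
\[
\int\psi_j^p|\nabla u_k|^p\,dx\le C\int u_k^p|\nabla\psi_j|^p\,dx+C\int u_k\psi_j^p\,d\sigma_k\le Cr_j^{\frac{p-n}{p-1}}\gamma_j.
\]
By H\"older's inequality, $\int|\nabla u_k|^{p-1}|\nabla\psi_j^p|\,dx\le C\gamma_j$.

Let $\eta\in C_c^\infty(B(0,r_J))$, with $0\le\eta\le1$ and $\eta=1$ on $B(0,r_J/2)$. The function $(\eta-\sum_{j=J}^k\psi_j^p)_+$ has compact support in $\Omega$. Testing with it gives
\[
1-C\sum_{j\ge J}\gamma_j\le\beta\int|\nabla u_k|^{p-1}|\nabla\eta|\,dx.
\]
Choose $J$ so that the left-hand side is at least $\frac12$. The measure $\sigma_k$ vanishes on $A=\{r_J/4\le|x|\le2r_J\}$, so Caccioppoli's inequality yields $\int_Au_k^p\,dx\ge c'>0$. By \eqref{eq:free}, the functions $u_k$ are uniformly bounded on $A$. Hence there is a compact set $K\subset\Omega$, independent of $k$, with $\sup_Ku_k\ge c'$. The sets $E_k$ shrink to $0\in\partial\Omega$. Therefore Harnack's inequality gives $\inf_{B_{x_0}}u_k\ge c'$ for all large $k$.

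Now let $h>0$ be continuous and tend to zero at $\partial\Omega$. Choose $k_i\to\infty$ with $h\le4^{-i}$ on $E_{k_i}$, and put $\sigma=\sum_i2^i\sigma_{k_i}$. This measure is locally finite in $\Omega$, and $\int h\,d\sigma<\infty$. A nonnegative $\A$-superharmonic function with Riesz measure $\sigma$ would majorize $2^{i/(p-1)}u_{k_i}$ for every $i$. It would then be infinite on $B_{x_0}$, which is impossible. Thus (1) fails.
\end{proof}

\begin{remark}\label{rem:example}
Let $w=1$ and $2<p<n$. Remove from the unit ball the origin and the closed balls with centers $2^{-j}e_1$ and radii $2^{-j-3}j^{(1-p)/(n-p)}$, $j\ge2$. Then $\gamma(0,2^{-j})$ is comparable to $j^{1-p}$. Wiener's series at the origin is comparable to $\sum1/j$, so every boundary point of this domain is regular. However, $\sum j^{1-p}<\infty$. By Theorem \ref{thm:wiener}, no weight vanishing at the boundary guarantees solvability, although the Green function with a fixed pole vanishes continuously there.
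\end{remark}

\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem{AH} W.~Allegretto and Y.~X. Huang, A Picone's identity for the $p$-Laplacian and applications, \emph{Nonlinear Anal.} 32 (1998), 819--830.

\bibitem{An} A.~Ancona, On strong barriers and an inequality of Hardy for domains in $\R^n$, \emph{J. London Math. Soc.} 34 (1986), 274--290.

\bibitem{BBG} P.~B\'enilan, L.~Boccardo, T.~Gallou\"et, R.~Gariepy, M.~Pierre and J.~L. V\'azquez, An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations, \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1995), 241--273.

\bibitem{BV} M.~F. Bidaut-V\'eron, Removable singularities and existence for a quasilinear equation with absorption or source term and measure data, \emph{Adv. Nonlinear Stud.} 3 (2003), 25--63.

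\bibitem{DMOP} G.~Dal Maso, F.~Murat, L.~Orsina and A.~Prignet, Renormalized solutions of elliptic equations with general measure data, \emph{Ann. Scuola Norm. Sup. Pisa} 28 (1999), 741--808.

\bibitem{HK} P.~Haj{\l}asz and P.~Koskela, Sobolev met Poincar\'e, \emph{Mem. Amer. Math. Soc.} 145 (2000), no.~688.

\bibitem{H1} T.~Hara, Quasilinear elliptic equations with sub-natural growth terms in bounded domains, arXiv:2005.14377.

\bibitem{H2} T.~Hara, Trace inequalities of the Sobolev type and nonlinear Dirichlet problems, arXiv:2102.09697.

\bibitem{H3} T.~Hara, Strong barriers for weighted quasilinear equations, \emph{Ann. Fenn. Math.} 49 (2024).

\bibitem{H4} T.~Hara, Weighted and nonlocal Poisson equations on domains with capacity density conditions, arXiv:2610.32070.

\bibitem{H5} T.~Hara, Capacitary Hardy inequalities, Dirichlet boundary conditions, and the limit as $p\downarrow1$, arXiv:2611.20397.

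\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen and O.~Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Dover, 2006.

\bibitem{IS} T.~Iwaniec and C.~Sbordone, Quasiharmonic fields, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 18 (2001), 519--572.

\bibitem{KM} T.~Kilpel\"ainen and J.~Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, \emph{Acta Math.} 172 (1994), 137--161.

\bibitem{KLT} R.~Korte, J.~Lehrb\"ack and H.~Tuominen, The equivalence between pointwise Hardy inequalities and uniform fatness, arXiv:0906.2086.

\bibitem{Le} J.~L. Lewis, Uniformly fat sets, \emph{Trans. Amer. Math. Soc.} 308 (1988), 177--196.

\bibitem{LMQZ} H.~Liu, S.~Ma, J.~Qing and S.~Zhong, On the asymptotic behavior of $p$-superharmonic functions at singularities, arXiv:2310.11610.

\bibitem{Ma1} V.~G. Maz'ya, On the continuity at a boundary point of solutions of quasi-linear elliptic equations, \emph{Vestnik Leningrad. Univ.} 25 (1970), 42--55.

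\bibitem{Ma2} V.~G. Maz'ya, \emph{Sobolev spaces}, second edition, Springer, 2011.

\bibitem{Mik} P.~Mikkonen, On the Wolff potential and quasilinear elliptic equations involving measures, \emph{Ann. Acad. Sci. Fenn. Math. Diss.} 104 (1996).

\bibitem{TW} N.~S. Trudinger and X.-J. Wang, On the weak continuity of elliptic operators and applications to potential theory, \emph{Amer. J. Math.} 124 (2002), 369--410.

\bibitem{Wa} A.~Wannebo, Hardy inequalities, \emph{Proc. Amer. Math. Soc.} 109 (1990), 85--95.

\end{thebibliography}

\end{document}
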